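\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inte}{int}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[$R(X)$ in arbitrary complexity]{Greatest Lower Bounds on Ricci Curvature
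for Fano $T$-varieties of Arbitrary Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the greatest lower bound $R(X)$ on Ricci curvature of a
Fano variety with a torus action of any complexity, extending the formulas of Li
(complexity zero) and Cable (complexity one). We deduce that for every Fano
variety, with or without symmetry, $R(X)$ equals Li's ratio on a degeneration
where this can be verified by a finite computation. Hence there is an algorithm
which computes $R(X)$ exactly and decides whether a Fano manifold admits a
K\"ahler--Einstein metric.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold $X$ admits a K\"ahler--Einstein metric exactly when it is
$K$-polystable \cite{CDS,Tian}. How far it is from admitting one is measured by
\[
R(X)=\sup\{t\in[0,1] : \Ric(\omega)>t\omega
\text{ for some K\"ahler form }\omega\in2\pi c_1(X)\},
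\]
which is also the existence time of Aubin's continuity path \cite{Sz}. By
\cite{BBJ,CRZ} we have $R(X)=\min\{1,\delta(X)\}$, where $\delta$ is the
stability threshold recalled in Section~2. We use this equality to define $R(X)$
for every \emph{Fano variety}, meaning a complex projective klt variety with
$-K_X$ ample.

Li \cite{Li11} expressed $R(X)$ for toric $X$ as a ratio of two lengths in the
moment polytope. Cable \cite{Cable} extended this to torus actions of complexity
one, using the finite list of equivariant degenerations found by Ilten and
S\"u\ss{} \cite{IS}. There are also formulas for group compactifications
\cite{Del}, homogeneous toric bundles \cite{Yao}, spherical varieties
\cite{Gol}, and certain $\PP^1$-bundles and cones \cite{ZZ}. In general $R(X)$
is rational \cite{LXZ}, and it takes finitely many values on Fano manifolds of a
given dimension \cite{BLZ}, but these theorems do not say what the values are.
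Here we remove the hypotheses of complexity one and smoothness from Cable's
theorem.

Let a torus $T$, with character and cocharacter lattices $M$ and $N$, act
effectively on a Fano variety $X$, with complexity $c=\dim X-\dim T$. Let
$\Box\subset M_\RR$ be the moment polytope of $-K_X$. There is a smooth
projective model $Y$ of $\CC(X)^T$, a canonical divisor $K_Y$, and a piecewise
affine map $\Psi:\Box\to\Div_\RR Y$ such that the weight $w$ part of
$H^0(X,-mK_X)$ is $H^0(Y,\lfloor m\Psi(w/m)\rfloor)$ for divisible $m$. The
normalization is fixed in Section~4. Let $\nu$ be the probability measure on
$\Box$ proportional to $\vol\Psi(u)\,du$, and let $b$ be its barycenter. If
$b\ne0$, let $q$ be the point where the ray through $-b$ meets $\partial\Box$.
\emph{Li's ratio} is
\[
\rho=\rho(X,T)=\frac{|q|}{|q-b|}\quad\text{if }b\neq0,\qquad
\rho=1\quad\text{if }b=0 .
\]
For $t\in[0,\rho]$ put $u_t=-\frac{t}{1-t}b\in\Box$ (with $u_t=0$ if $b=0$), and
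\[
B_t=-K_Y-(1-t)\Psi(u_t)-t\int_\Box\Psi\,d\nu,\qquad
\delta_t=\inf_E\frac{A_{Y,B_t}(E)}{\int_\Box S(\Psi(u);E)\,d\nu(u)} .
\]
Here $E$ runs over the prime divisors over $Y$, $A$ is the log discrepancy, and
$S$ is the expected vanishing order. If $Y$ is a point then $\delta_t=+\infty$.

\begin{theorem}\label{main}
For every Fano $T$-variety $X$, of any complexity,
\[
R(X)=\max\{\,t\in[0,\rho] : \delta_t\ge t\,\}.
\]
\end{theorem}

Theorem~\ref{general} is a version for klt pairs and arbitrary polarizations.
The case $b=0$, $t=1$ of the criterion is a test for $K$-semistability which is
due, in another form, to L.~Wang \cite{Wang}. For $c=0$ we recover Li's formula.
For $c=1$ we obtain finitely many piecewise linear inequalities in $t$.

\begin{corollary}\label{one}
Let $c=1$, so that $Y=\PP^1$. Write $\Phi=\Psi+K_Y=\sum_y\Phi_y\cdot y$ and
$\beta_y=\int_\Box(\Phi_y-\frac12\deg\Phi)\,d\nu$. Then
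\[
R(X)=\max\{\,t\in[0,\rho] : (1-t)(1+\Phi_y(u_t))+t\beta_y\ge0
\text{ for all }y\in\PP^1\}.
\]
\end{corollary}

The point $(b,\beta_y)$ is the barycenter of the polytope $\Delta_y$ of
\cite{IS,Cable}, whose upper boundary is the graph of $1+\Phi_y$. So for
$b\ne0$ these are the conditions behind Cable's formula. They are needed for
$b=0$ as well, where \cite[Theorem 1.1]{Cable} asserts that $R(X)=1$.

\begin{example}\label{exzero}
There are non-toric Fano manifolds $X_p$ of complexity one with $b=0$ and
$R(X_p)\to3/4$ as $p\to\infty$.
\end{example}

\begin{example}\label{extwo}
The blow-up of $\PP^3$ in a smooth plane cubic (Mori--Mukai family 2.28), and
its blow-up in a point off the plane (family 3.14), have complexity two. Every
member of these families has $R(X)=160/223$ and $R(X)=128/143$ respectively.
\end{example}

For $c\ge2$, Theorem~\ref{main} involves infinitely many divisors $E$, and for
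trivial $T$ it is a tautology. One would like a finite determination of $R(X)$,
as in complexity one, with no hypothesis on $X$. We obtain it by applying
Theorem~\ref{main} to degenerations of $X$.

\begin{definition}
A Fano $T$-variety has \emph{stable quotient} if $\delta_\rho>\rho$.
\end{definition}

\begin{theorem}\label{degen}
For every Fano variety $X$,
\[
R(X)=\max\rho(X_0,T_0),
\]
where $X_0$ runs over the special degenerations of $X$, including $X$ itself,
and $T_0$ over the tori, possibly trivial, acting on $X_0$ with stable quotient.
\end{theorem}

It was known that $R(X)$ is Li's ratio of some degeneration \cite{BLZ,LXZ}.
However, the ratio of an arbitrary degeneration need not be a lower bound for
$R(X)$. Stability of the quotient makes it one, and we show that stability,
whenever it holds, can be confirmed in finitely many steps. Let $\Bbbk\subset\CC$
be the algebraic closure of a purely transcendental extension
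$\QQ(z_1,z_2,\dots)$. This field is computable, and every complex variety is
defined over it up to an automorphism of $\CC$.

\begin{theorem}\label{algo}
There are algorithms which do the following.
\begin{enumerate}
\item Given equations over $\Bbbk$ of a Fano variety $X$, compute the rational
number $R(X)$ and decide whether $X$ is $K$-polystable. In particular, it is
decidable whether a Fano manifold admits a K\"ahler--Einstein metric.
\item Given a family of Fano manifolds over a variety $Z$, defined over
$\overline\QQ$, compute a finite partition of $Z$ into locally closed sets on
which the answers to \textup{(1)} are constant, together with those answers.
\item Given $n$, list all values of $R(X)$ on Fano manifolds of dimension $n$.
\end{enumerate}
\end{theorem}

The approximation of $\delta$ by the finite level thresholds $\delta_m$ of
\cite{FO} is studied in \cite{BJ,BL,JRT,Peng}; in particular Peng obtains the
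rate $O(1/m)$. Approximation alone does not give the exact value, or decide
whether $\delta\ge1$.

\begin{remark}
The algorithms are searches, and their termination rests on the theorems of Liu,
Xu and Zhuang \cite{LXZ}. We obtain no bound on the running time.
\end{remark}

\section{Equivariant $K$-stability}

Let $(X,\Theta)$ be a projective klt pair and $E$ a prime divisor over $X$. For
a big $\RR$-Cartier divisor $L$ set
\[
S(L;E)=\frac1{\vol L}\int_0^\infty\vol(L-xE)\,dx,\qquad
\tau(L;E)=\sup\{x:\vol(L-xE)>0\},
\]
with pullbacks understood. For an ample $\QQ$-divisor $L$ set
$\delta(L)=\inf_EA_{X,\Theta}(E)/S(L;E)$. For a Fano variety,
$\delta(X)=\delta(-K_X)$. The functions $A$ and $S$ extend to quasi-monomial
valuations, and the infimum over these is the same. Let $S_m(L;E)$ be the
maximum of $\sum_i\ord_E(s_i)/(m\,h^0(mL))$ over bases $(s_i)$ of $H^0(mL)$, and
put $\delta_m(L)=\inf_EA_{X,\Theta}(E)/S_m(L;E)$. By \cite{BJ} (see \cite{Xu}
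for pairs) we have $\delta_m(L)\to\delta(L)>0$ and
\begin{equation}\label{bj}
\tau(L;E)\le(\dim X+1)S(L;E),\qquad S_m(L;E)\le(1+o(1))S(L;E),
\end{equation}
uniformly in $E$ as $m\to\infty$ with $mL$ Cartier.

The next lemma is \cite[Proposition 4.1]{Gol}. We include a proof to cover
pairs.

\begin{lemma}\label{inv}
If a torus $T$ acts on $(X,\Theta)$, then $\delta(L)$ is the infimum of $A/S$
over $T$-invariant divisors over $X$.
\end{lemma}

\begin{proof}
The number $\delta_m(L)/(m\,h^0(mL))$ is the minimum, over complete flags
$F_\bullet$ in $H^0(mL)$, of the log canonical threshold of the product of the
base ideals of the $F_i$. By semicontinuity the minimizing flags form a closed
invariant set, which contains a $T$-fixed flag by Borel's theorem. The threshold
of an invariant ideal is computed by an invariant divisor $E$, so
$\delta_m(L)\ge A(E)/S_m(L;E)$ for such an $E$. Now use \eqref{bj}.
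\end{proof}

A \emph{special degeneration} of a Fano variety $X$ is a flat limit $X_0$ of $X$,
embedded by some $|-mK_X|$, under a one-parameter subgroup of the general linear
group, such that $X_0$ is normal and klt. On the total space $\mathcal X$ the
divisor $X_0$ is prime and principal. Hence $-mK_{\mathcal X}\sim\cO(1)$, and
$X_0$ is a Fano variety. We use the following results.

\begin{enumerate}
\item[(K1)] $R(X)\ge R(X_0)$ for every special degeneration \cite{BL}.
\item[(K2)] Suppose $t=\delta(X)<1$. Then $t\in\QQ$, and $t=A_X(E)/S(-K_X;E)$
for a divisor $E$ whose filtration of the anticanonical ring is finitely
generated. Moreover $(X,(1-t)D)$ is a $K$-semistable log Fano pair for some
effective $D\sim_\QQ-K_X$ \cite[Theorems 1.1, 1.2, 1.8]{LXZ}.
\item[(K3)] A $K$-semistable log Fano pair has a special test configuration with
$K$-polystable central fiber \cite{LWX}.
\item[(K4)] Let $(X,\Theta)$ be $K$-polystable, $T$ a maximal torus of its
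automorphism group, and $S=S(-K_X-\Theta;\cdot)$. Then $A\ge S$, and there is
$\epsilon>0$ with the following property. Every $T$-invariant divisorial
valuation $v$ which is nontrivial on $\CC(X)^T$ has a twist $v_\xi$,
$\xi\in N_\RR$, with $A(v_\xi)\ge(1+\epsilon)S(v_\xi)$
\cite[Theorem 1.6]{LXZ}, \cite[Appendix A]{XZ}. Here
$v_\xi(f)=v(f)+\ip w\xi$ for $f$ of weight $w$.
\item[(K5)] A Fano $T$-variety is $K$-polystable if $A\ge S$ on $T$-invariant
divisorial valuations, with equality only for those trivial on $\CC(X)^T$
\cite{LWX,Zhuang}.
\end{enumerate}

\section{Two lemmas in convex geometry}

\begin{lemma}\label{dual}
Let $\varphi$ be a concave piecewise affine function on a polytope
$P\subset M_\RR$, and let $x\in M_\RR$. Then
\[
\inf_{\xi\in N_\QQ}\ \max_{u\in P}\big(\varphi(u)-\ip{u-x}\xi\big)=
\begin{cases}\varphi(x)&x\in P,\\-\infty&x\notin P.\end{cases}
\]
\end{lemma}

\begin{proof}
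By continuity we may allow $\xi\in N_\RR$. If $x\in P$ the maximum is at least
$\varphi(x)$, with equality when $\xi$ is a supergradient of $\varphi$ at $x$.
Otherwise take large multiples of a $\xi$ with $\ip{u-x}\xi>0$ on $P$.
\end{proof}

\begin{lemma}\label{count}
A convex body $Q\subset[0,\ell]^c$ has at least $\vol Q-c^2\ell^{c-1}$ interior
lattice points.
\end{lemma}

\begin{proof}
Surface area is monotone on convex bodies, so $Q$ and its inner parallel bodies
have area at most $2c\ell^{c-1}$. The points of $Q$ within distance $\sqrt c/2$
of $\partial Q$ therefore have volume at most $c^2\ell^{c-1}$. Every other point
of $Q$ lies in a unit cube centered at an interior lattice point.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T$ act effectively on a projective klt pair $(X,\Theta)$ of dimension $n$.
Fix a homomorphism $M\to\CC(X)^*$, $w\mapsto\chi^w$, with $\chi^w$ of weight
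$w$. For any model $Y$ of $\CC(X)^T$ this makes $X$ birational to $Y\times T$.
Fix a rational top form $\eta\neq0$ on $Y$ and a basis $e_1,\dots,e_r$ of $M$,
and take as canonical divisors
\[
K_Y=\dv\eta,\qquad K_X=\dv\Omega,\qquad
\Omega=\eta\wedge d\log\chi^{e_1}\wedge\dots\wedge d\log\chi^{e_r}.
\]

Let $L$ be a $T$-invariant ample $\QQ$-divisor, and write
$H^0(X,mL)=\bigoplus_wV_{m,w}\chi^w$ with $V_{m,w}\subset\CC(Y)$. We apply the
theorem of Altmann and Hausen \cite[Theorem 3.4]{AH} to the cone over $(X,L)$
and resolve the base. This gives a smooth projective $Y$, a rational polytope
$\Box$, and a concave map $\Psi:\Box\to\Div_\RR Y$, rational affine on the cells
of a finite rational subdivision, such that
\[
V_{m,w}=H^0(Y,\lfloor m\Psi(w/m)\rfloor)\ \text{ for }w\in m\Box,\qquad
V_{m,w}=0\ \text{ otherwise,}
\]
for all sufficiently divisible $m$. The divisor $\Psi(u)$ is semiample for
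rational $u$ and big for interior $u$. We call $\Psi$ the \emph{divisorial
polytope} of $L$; the introduction uses $L=-K_X$. Define $\nu$ and $b$ as
before, with $\vol=1$ if $Y$ is a point, and put
\[
\Psi_E(u)=\ord_E\Psi(u),\qquad\overline\Psi=\int_\Box\Psi\,d\nu,\qquad
S_\Psi(E)=\int_\Box S(\Psi(u);E)\,d\nu .
\]
Boundaries on $Y$ may have negative coefficients.

\subsection{Invariant valuations}

For a divisor $E$ over $Y$ and $\xi\in N_\RR$ define
\[
v_{E,\xi}\Big(\sum f_w\chi^w\Big)=\min_w\big(\ord_Ef_w+\ip w\xi\big).
\]
We also allow $E=0$, standing for the trivial valuation, on which $\ord$, $A_Y$
and $S$ vanish. The valuations $v_{0,\xi}$ correspond to product test
configurations. Up to scaling, the $T$-invariant divisorial valuations on $X$
are the nontrivial $v_{E,\xi}$ with $\xi\in N_\QQ$ \cite[Section 4]{BHJ}. The
dependence on $\xi$ in the next proposition is a form of the twisting formula of
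C.~Li \cite{Li22}.

\begin{proposition}\label{formulas}
For $v=v_{E,\xi}$ we have
\begin{align}
v(L)&=\max_{u\in\Box}\big(\Psi_E(u)-\ip u\xi\big),\label{vL}\\
A_{X,\Theta}(v)&=A_Y(E)+\ord_EK_Y-v(K_X+\Theta),\label{vA}\\
S(L;v)&=v(L)+\ip b\xi-\ord_E\overline\Psi+S_\Psi(E)\ \ge\ S_\Psi(E).\label{vS}
\end{align}
\end{proposition}

\begin{proof}
If $mL$ is globally generated, then $v(L)$ is the maximum of $-v(f\chi^w)/m$
over $0\ne f\in V_{m,w}$. Since $-\ord_Ef\le m\Psi_E(w/m)$, we get $\le$ in
\eqref{vL}. The right side is attained at a rational $u$. As $\Psi(u)$ is
semiample, for divisible $m$ some $f\in V_{m,mu}$ has $-\ord_Ef=m\Psi_E(u)$.
This proves \eqref{vL}.

The number $A_{X,\Theta}(v)+v(K_X+\Theta)$ depends only on $v$ and $\Omega$. We
compute it on $Y'\times\overline T$, where $Y'\to Y$ is a smooth model
containing $E$ and $\overline T$ is a smooth toric compactification of $T$.
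There $\dv\Omega=K_{Y'}-\partial\overline T$, and $v$ is monomial for
$E+\partial\overline T$. The number is thus $1+\ord_EK_{Y'}=A_Y(E)+\ord_EK_Y$ if
$E\ne0$, and $0$ if $E=0$. This proves \eqref{vA}.

Put $g(u)=v(L)+\ip u\xi-\Psi_E(u)$, which is nonnegative by \eqref{vL}. For
$u=w/m$, the section $f\chi^w$ of $mL$ vanishes along $v$ to order
$mg(u)+\ord_E(\dv f+m\Psi(u))$. So for $E\ne0$ the sections of order at least
$mx$ form a space of dimension
\[
\sum_{u\in\Box\cap\frac1mM}
h^0\big(Y',\lfloor m(\Psi(u)-(x-g(u))_+E)\rfloor\big).
\]
The convergence $c!\,m^{-c}h^0(\lfloor mD\rfloor)\to\vol D$ is uniform on
bounded sets of $\RR$-divisors with fixed support, because $h^0$ is monotone and
$\vol$ is continuous. Multiplied by $n!/m^n$, the sum therefore tends to
$\frac{n!}{c!}\int_\Box\vol(\Psi(u)-(x-g(u))_+E)\,du$. At $x=0$ this is
$\vol L$. Integrating over $x\ge0$ gives
$S(L;v)=\int(g(u)+S(\Psi(u);E))\,d\nu$, which is \eqref{vS}. For $E=0$ the whole
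weight space has order $mg(u)$, and the same formula follows.
\end{proof}

For $t\in\RR$ put $H=-K_X-\Theta-tL$. Combining \eqref{vA} and \eqref{vS},
\begin{equation}\label{key}
A_{X,\Theta}(v)-tS(L;v)=A_Y(E)+\ord_E(K_Y+t\overline\Psi)-tS_\Psi(E)
+v(H)-t\ip b\xi .
\end{equation}

\subsection{Minimizing over the torus}

\begin{theorem}\label{general}
Let $t\ge0$ be rational with $H=-K_X-\Theta-tL$ ample. Let
$\Psi^H:\Box_H\to\Div_\RR Y$ be its divisorial polytope, with $Y$ chosen to
serve for both $L$ and $H$. Then $\delta(L)\ge t$ if and only if
$-tb\in\Box_H$ and
\[
A_{Y,B}(E)\ge tS_\Psi(E)\ \text{ for all $E$ over $Y$,}\qquad
\text{where }B=-K_Y-\Psi^H(-tb)-t\overline\Psi .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{inv}, $\delta(L)\ge t$ if and only if \eqref{key} is nonnegative
for all $\xi\in N_\QQ$ and all $E$, including $E=0$. By \eqref{vL} for $H$,
\[
v(H)-t\ip b\xi=\max_{u\in\Box_H}\big(\Psi^H_E(u)-\ip{u+tb}\xi\big).
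\]
Apply Lemma~\ref{dual} with $x=-tb$. If $x\notin\Box_H$, the infimum of
\eqref{key} over $\xi$ is $-\infty$. Otherwise it is $A_{Y,B}(E)-tS_\Psi(E)$,
which is $0$ for $E=0$.
\end{proof}

On a Fano manifold, the greatest Ricci lower bound in the class $2\pi c_1(L)$ is
the supremum of those $t\le\delta(L)$ for which $-K_X-tL$ is ample \cite{BBJ}.
So Theorem~\ref{general} determines it in every rational K\"ahler class.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Theta=0$ and $L=-K_X$. Since $A_X(v_{0,\xi})>0$ for $\xi\ne0$, formulas
\eqref{vL} and \eqref{vA} show that $0\in\inte\Box$, so $q$ is defined. For
every real $t\in[0,1]$, formula \eqref{vL} holds for $H=(1-t)L$ by homogeneity,
with $\Box_H=(1-t)\Box$ and $\Psi^H((1-t)u)=(1-t)\Psi(u)$. The preceding proof
therefore applies to all such $t$. The condition $-tb\in(1-t)\Box$ says that
$t\le\rho$, and then $B=B_t$.
\end{proof}

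\begin{proof}[Proof of Corollary \ref{one}]
The curve $Y$ is rational because $X$ is rationally connected. For $y\in Y$ we
have $S(\Psi(u);y)=\frac12\deg\Psi(u)=1+\frac12\deg\Phi(u)$ and
$A_{Y,B_t}(y)=1+(1-t)\Phi_y(u_t)+t\int\Phi_y\,d\nu$. Substitute these in
Theorem~\ref{main}.
\end{proof}

\subsection{The examples}

\begin{proof}[Details of Example \ref{exzero}]
Let $k=4p$ and $Z=(\PP^k)^4$, with line bundles $G_1=\cO(p,-p,0,0)$ and
$G_2=\cO(0,0,p,-p)$. Let $X_p$ be the smooth quadric bundle
\[
\{x_1x_2+x_3x_4+x_5x_6=0\}\subset
\PP_Z(\cO\oplus\cO\oplus G_1\oplus G_1^{-1}\oplus G_2\oplus G_2^{-1}).
\]
Its anticanonical bundle $\cO(4)\otimes\cO(-K_Z)$ is ample since $4p<k+1$. It is
not toric, since its fibers are four-dimensional quadrics. The diagonal torus of
$\mathrm{SL}_{k+1}^4$ and the fiberwise diagonal torus of $\mathrm{SO}_6$
generate an action of complexity one. Its quotient is the line
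$Y=\{z_1+z_2+z_3=0\}$, where $z_i=x_{2i-1}x_{2i}$. Let $y_i=\{z_i=0\}$.

On a weight space of $H^0(-mK_{X_p})$ the difference of the exponents of
$x_{2i-1}$ and $x_{2i}$ is a constant $md_i$. The weight space consists of one
monomial times all forms on $Y$ of degree $m(2-\frac12\sum|d_i|)$. The fibers
over $Y$ are reduced, so $\Omega^{-1}$ is the product of all coordinates of $Z$
and a rational form of degree two with divisor $-K_Y$. Hence
$\Phi=-\frac12\sum|d_i|y_i$, up to a linear function of $u$ with values in
divisors of degree zero. Counting monomials on $Z$, the image of $\nu$ on
$\{\sum|d_i|\le4\}$ has density proportional to
\[
\Big(4-\sum|d_i|\Big)\big((k+1)^2-p^2d_2^2\big)^k\big((k+1)^2-p^2d_3^2\big)^k .
\]
This is even in each $d_i$, and $\mathrm{SL}_{k+1}^4$ has no nontrivial
characters, so $b=0$. The linear term thus plays no role. We find
$\beta_y\ge0$ for $y\ne y_1$, and
$\beta_{y_1}=\frac14\int(|d_2|+|d_3|-|d_1|)\,d\nu$. As $p\to\infty$ the measure
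concentrates on $d_2=d_3=0$, with density proportional to $4-|d_1|$. So
$\beta_{y_1}\to-\frac13$, and for large $p$ Corollary~\ref{one} gives
$R(X_p)=1/(1-\beta_{y_1})\to\frac34$.
\end{proof}

\begin{proof}[Details of Example \ref{extwo}]
Let $\CC^*$ scale the equation of the plane. Then $Y=\PP^2$ and $K_Y=-3h$ for a
line $h$. Let $C\subset Y$ be the cubic. Expanding anticanonical sections in
powers of the equation of the plane, as in the study of solitons in \cite{MW},
gives $\Psi(u)=(3-u)h-(-u)_+C$. Therefore $B_t=t\gamma C$ and
$S_\Psi(E)=eS(h;E)$, where $\gamma=\int u_+\,d\nu$ and $e=\int\deg\Psi\,d\nu$.
Integration yields:
\[
\begin{array}{|c|c|c|c|c|c|}\hline
X&\Box&b&\gamma&e&\rho\\\hline
2.28&[-1,3]&63/160&81/160&363/160&160/223\\
3.14&[-1,1]&15/128&33/128&315/128&128/143\\\hline
\end{array}
\]
The pair $(\PP^2,C)$ is log canonical and $\delta(\PP^2)=1$, so
$A_{Y,B_\rho}\ge(1-\rho\gamma)A_Y\ge3(1-\rho\gamma)S(h;\cdot)$. In both rows
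$3(1-\rho\gamma)>\rho e$. So the quotient is stable and $R(X)=\rho$.
\end{proof}

\section{Proof of Theorem \ref{degen}}

If $(X_0,T_0)$ has stable quotient, then $R(X)\ge R(X_0)=\rho(X_0,T_0)$ by (K1)
and Theorem~\ref{main}. We must show that $t=R(X)$ is attained.

Take $D$ as in (K2). If $t=1$, omit below all terms carrying the factor $1-t$.
By (K3) the pair $(X,(1-t)D)$ degenerates to a $K$-polystable pair
$(X_0,(1-t)D_0)$. Its polarization is a multiple of $-K_X$, so $X_0$ is a
special degeneration of $X$ and $D_0\sim_\QQ-K_{X_0}$. Let $T_0$ be a maximal
torus of the automorphism group of the limit pair. We use the notation of
Section~4 for $X_0$, $T_0$ and $L=-K_{X_0}$.

Since $D_0$ is invariant, $D_0=L+\frac1m\dv(f\chi^{mu'})$ for some $m$,
$u'\in\Box$ and $f\in V_{m,mu'}$. The limit pair has log discrepancy
$A'(v)=A_{X_0}(v)-(1-t)v(D_0)$ and expected vanishing order $S'(v)=tS(L;v)$. For
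$v=v_{E,\xi}$, identity \eqref{key} gives
\begin{equation}\label{pair}
A'(v)-S'(v)=A_Y(E)+\ord_E(K_Y+t\overline\Psi)-\frac{1-t}m\ord_Ef-tS_\Psi(E)
-\ip{(1-t)u'+tb}\xi .
\end{equation}
For $E=0$ this is linear in $\xi$ and nonnegative, so $(1-t)u'+tb=0$. Hence
$t\le\rho$, we have $u'=u_t$ if $t<1$, and \eqref{pair} is independent of $\xi$.
For $E\ne0$ choose $\xi$ as in (K4). Using $-\frac1m\ord_Ef\le\Psi_E(u_t)$ and
\eqref{vS}, we get
\[
A_{Y,B_t}(E)-tS_\Psi(E)\ \ge\ A'(v)-S'(v)\ \ge\ \epsilon tS(L;v)\ \ge\
\epsilon tS_\Psi(E).
\]
Thus $\delta_t\ge(1+\epsilon)t$.

Suppose that $t<\rho$. All log discrepancies of $(Y,B_t)$ are positive. So for
each prime divisor $P$ on $Y$, a log resolution gives a constant $C$ with
$\ord_EP\le CA_{Y,B_t}(E)$ for all $E$. The divisors $B_{t'}$ vary continuously
with bounded support. Hence $A_{Y,B_{t'}}\ge(1-o(1))A_{Y,B_t}$ as $t'\to t$, and
$\delta_{t'}\ge t'$ for some $t'\in(t,\rho)$. Theorem~\ref{main} then gives
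$R(X_0)>t=R(X)$, contrary to (K1). So $t=\rho$ and $\delta_\rho>\rho$. \qed

\section{Proof of Theorem \ref{algo}}

\subsection{An effective bound for expected vanishing orders}

To confirm stability we must bound $S(D;E)$ from above, for all $E$ at once, by
finite data. We do this by producing adjoint sections from lattice points of
Okounkov bodies. Multiplier ideals and Okounkov bodies are used for uniform
estimates of this kind in \cite{BJ,BL}; what we need in addition is an explicit
constant.

Let $Y$ be smooth and projective of dimension $c$, with a complete flag
$Y=Y_0\supset\dots\supset Y_c$ of smooth irreducible subvarieties. Let $\val$ be
the flag valuation of \cite{LM}. The next lemma iterates the usual extension
argument.

\begin{lemma}\label{extend}
Let $P$ be a Cartier divisor and $G$ an effective $\QQ$-divisor with $P-G$ ample
and $\val G=a\in\ZZ_{>0}^c$. Then some nonzero $s\in H^0(K_Y+P)$ satisfies
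$\val s=a-(1,\dots,1)$ and $\ord_Es+A_Y(E)\ge\ord_EG$ for all $E$ over $Y$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. Write $G=a_1Y_1+G'$ and
$P'=P-a_1Y_1$. Let $s'\in H^0(K_{Y_1}+P'|_{Y_1})$ be the section given by
induction for $G'|_{Y_1}$. Put $\Gamma=(1-\epsilon)G'$ with $\epsilon>0$ small.
The inequality for $s'$ shows that it lies in the multiplier ideal
$\cJ(Y_1,\Gamma|_{Y_1})$.

Let $\pi:Y'\to Y$ be a log resolution of $Y_1+G'$, and $Y_1'$ the strict
transform of $Y_1$. The adjoint ideal
$\mathcal I=\pi_*\cO(K_{Y'/Y}-\lfloor\pi^*\Gamma\rfloor-\pi^*Y_1+Y_1')$ is
independent of small $\epsilon$. It fits into an exact sequence
\cite[proof of Theorem 9.5.1]{Laz}
\[
0\to\cJ(Y,\Gamma)(-Y_1)\to\mathcal I\to\cJ(Y_1,\Gamma|_{Y_1})\to0 .
\]
As $P'-\Gamma$ is ample, Nadel vanishing shows that $s'$ extends to a section
$s''$ of $\mathcal I(K_Y+Y_1+P')$. By the definition of $\mathcal I$, the
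crepant pullback of $Y_1+\Gamma-\dv s''$ is at most $Y_1'+\{\pi^*\Gamma\}$, so
its log discrepancies are nonnegative. Letting $\epsilon\to0$ gives
$\ord_Es''+A_Y(E)\ge\ord_E(Y_1+G')$ for all $E$. Now multiply $s''$ by the
$(a_1-1)$-th power of the equation of $Y_1$.
\end{proof}

Let $c\ge1$, let $D$ be very ample of degree $d=D^c$, and put
$\kappa(D)=(c+1)!\,c^2d^{c-2}$. For integers $m>\kappa(D)$ define
\[
U_m(D;E)=\frac{c!}{d\,m^c\,(m-\kappa(D))}\
\max\sum_i\big(\ord_Es_i+A_Y(E)\big),
\]
where the maximum is over bases $(s_i)$ of $H^0(K_Y+mD)$.

\begin{proposition}\label{effective}
We have $S(D;E)\le U_m(D;E)$ for all $E$ and all $m>\kappa(D)$. Given
$\epsilon>0$, for all large $m$ we have $U_m(D;E)\le S(D;E)+\epsilon A_Y(E)$ for
all $E$.
\end{proposition}

\begin{proof}
Cut out $Y_1,\dots,Y_{c-1}$ by general members of $|D|$. The Okounkov body of
$D$ then lies in $[0,d]^c$. For $0\le x<\tau=\tau(D;E)$, let $Q^x$ be the
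Okounkov body of the graded series
$\{\sigma\in H^0(kD):\ord_E\sigma\ge kx\}$. It has volume $\vol(D-xE)/c!$
\cite{LM,BC}. The points $\val(\sigma)/k$ are dense in $Q^x$ and closed under
rational convex combinations, so they include all rational interior points.

Let $a$ be an interior lattice point of $mQ^x$. For rational $m'<m$ close to $m$
we can write $a/m'=\val(\sigma)/k$ with $\sigma$ in this series. Apply
Lemma~\ref{extend} to $P=mD$ and $G=\frac{m'}k\dv\sigma$. We get
$s\in H^0(K_Y+mD)$ with $\val s=a-(1,\dots,1)$ and $\ord_Es+A_Y(E)\ge m'x$. The
left side is an integer, so it is at least $mx$ if $m'$ is close enough to $m$.
Sections with different values of $\val$ are linearly independent. So for a
basis $(s_i)$ adapted to $\ord_E$, Lemma~\ref{count} gives
\[
\#\{i:\ord_Es_i+A_Y(E)\ge mx\}\ \ge\ \frac{m^c}{c!}\vol(D-xE)-c^2(md)^{c-1}.
\]
Integrate over $0\le x<\tau$ and use $\tau\le(c+1)S(D;E)$. This yields
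\[
\sum_i\big(\ord_Es_i+A_Y(E)\big)\ \ge\
\frac{d\,m^c}{c!}\,(m-\kappa(D))\,S(D;E),
\]
which is the first claim.

For the second, fix a nonzero section of $m_0D-K_Y$ for some $m_0$.
Multiplication by it embeds $H^0(K_Y+mD)$ in $H^0(lD)$, $l=m+m_0$, without
lowering orders of vanishing. So $\sum\ord_Es_i\le l\,h^0(lD)\,S_l(D;E)$. By
\eqref{bj} we get $U_m\le(1+o(1))S+O(1/m)A_Y$ uniformly in $E$. Finally
$S\le A_Y/\delta(D)$.
\end{proof}

\subsection{Certifying stability}

We use the standard algorithms for Gr\"obner bases, elimination, flat limits,
normalization, canonical divisors, sections of coherent sheaves \cite{Vas} and
log resolution \cite{BM}. They use only field operations, equality tests and
roots of polynomials in one variable, and they are valid over any algebraically
closed field of characteristic zero. A \emph{certificate} for a statement is a
finite set of data which passes a test, composed of these algorithms, that
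implies the statement. A certificate over $\CC$ can be moved to one over $\Bbbk$
by an automorphism of $\CC$ fixing the coefficients of the input. So if a
certificate exists, enumeration will find one.

Let $\mathcal G$ be a $\QQ$-linear combination of relative Cartier divisors on
$Y\times Z\to Z$. One can decide whether all pairs $(Y,\mathcal G_z)$ have
nonnegative log discrepancies, as follows. We may assume $Z$ smooth and
irreducible. Take a log resolution of $(Y\times Z,\mathcal G)$, and compute a
dense open subset of $Z$ over which it is a log resolution of each fiber. There
the answer is read off from the coefficients of the crepant pullback. Then
repeat on the complement.

\begin{proposition}\label{cert}
If a Fano $T$-variety $X$ has stable quotient, then this fact and the value of
$\rho$ have a certificate.
\end{proposition}

\begin{proof}
\emph{The divisorial polytope.} The data begin with an equivariant birational
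map $X\dashrightarrow Y\times T$, a form $\eta$, a concave rational piecewise
affine map $\Psi:\Box\to\Div_\RR Y$, and an integer $l$. With $L=-K_X$ we test
that:
\begin{itemize}
\item $lL$ is Cartier and its section ring is generated in degree one;
\item if $0\ne f\in V_{l,w}$, then $w\in l\Box$ and $\dv f+l\Psi(w/l)\ge0$;
\item at each vertex $u$ of the subdivision, $lu$ and $l\Psi(u)$ are integral
and $V_{l,lu}$ generates $\cO_Y(l\Psi(u))$.
\end{itemize}
The true divisorial polytope passes for divisible $l$. Conversely, if the tests
are passed, the graded ring defined by $l\Psi$ contains the section ring of $lL$
and is integral over it. The two rings are then equal by normality. Since
$\vol\Psi(u)=\Psi(u)^c$ is piecewise polynomial, $b$, $\rho$ and $B_\rho$ are
rational and computable. If $c=0$ we are done.

\emph{The test for stability.} The remaining data are:
\begin{itemize}
\item a rational number $t>\rho$;
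\item a subdivision of $\Box$ into rational polytopes $\Box_j$ on which $\Psi$
is affine;
\item an integer $k>0$ and very ample divisors $D_j$ such that $D_j-k\Psi(u)$ is
very ample at each vertex $u$ of $\Box_j$;
\item an integer $m>\max_j\kappa(D_j)$.
\end{itemize}
The function $I(D;E)=\int_0^\infty\vol(D-xE)\,dx$ is homogeneous of degree $c+1$
in $D$, and does not decrease when a big divisor is added to $D$. Put
$V=\int_\Box\vol\Psi\,du$ and $\lambda_j=\vol(\Box_j)D_j^c/(Vk^{c+1})$. By
Proposition~\ref{effective},
\begin{equation}\label{chain}
S_\Psi(E)\le\frac1V\sum_j\int_{\Box_j}I(D_j/k;E)\,du=\sum_j\lambda_jS(D_j;E)
\le\sum_j\lambda_jU_m(D_j;E)=:U(E).
\end{equation}
So the quotient is stable if $A_{Y,B_\rho}(E)\ge tU(E)$ for all $E$. Written
out, this says that
\[
(1-\theta)A_Y(E)\ge\ord_E\Big(B_\rho+\sum_{j,i}\gamma_j\dv s_{j,i}\Big)
\]
for all $E$ and all bases $(s_{j,i})_i$ of the spaces $H^0(K_Y+mD_j)$. Here
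$\gamma_j$ and $\theta$ are explicit positive rational numbers, and
$\theta=O(1/m)$. We require $\theta<1$. The condition is then the nonnegativity
of log discrepancies in a family over a product of general linear groups, which
is decidable.

\emph{Some data pass.} We claim that for each $\epsilon>0$ the data can be chosen
with $U\le S_\Psi+\epsilon A_Y$. Fix an ample divisor $H_0$. Take
$D_j/k=\Psi(u_j)+\alpha H_0$, where $u_j$ is a vertex of $\Box_j$, the rational
number $\alpha>0$ is small, the mesh is small compared with $\alpha$, and $k$ is
divisible. All the divisors $D_j/k$ are dominated by one ample divisor. Its
stability threshold is positive, so $I(D_j/k;E)\le CA_Y(E)$ with a fixed
constant $C$. Fix $\epsilon'\in(0,1)$ and a compact set $Q\subset\inte\Box$ with
$\vol(\Box\setminus Q)<\epsilon'$. For small $\alpha$ the divisor
$(1+\epsilon')\Psi(u)-D_j/k$ is big for all $u\in Q\cap\Box_j$, and there
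$I(D_j/k;E)\le(1+\epsilon')^{c+1}I(\Psi(u);E)$. So the first inequality in
\eqref{chain} loses at most $O(\epsilon')A_Y(E)$. By
Proposition~\ref{effective}, so does the second if $m$ is large. This proves the
claim.

Now suppose $\delta_\rho>\rho$, and choose a rational $t\in(\rho,\delta_\rho)$.
The log discrepancies of $(Y,B_\rho)$ are positive, so
$A_Y\le C'A_{Y,B_\rho}$ for some $C'$. For small $\epsilon$ we get
$tU\le(t/\delta_\rho+t\epsilon C')A_{Y,B_\rho}\le A_{Y,B_\rho}$.
\end{proof}

\subsection{The algorithms}

\begin{proof}[Proof of Theorem \ref{algo}]
(1) We run two searches in parallel.

The first enumerates flat limits $X_0$ of pluri-anticanonical embeddings of $X$
under one-parameter subgroups, tori $T_0$ acting linearly and effectively on
$X_0$, and data as in Proposition~\ref{cert}. If $X_0$ is normal and klt and the
data pass, it records $\rho(X_0,T_0)$. By Theorem~\ref{degen} and
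Proposition~\ref{cert}, every recorded number is at most $R(X)$, and $R(X)$ is
eventually recorded.

The second records $1$, and then enumerates divisors $E$ over $X$ and integers
$m$ such that $-mK_X$ is Cartier with section ring generated in degree one. The
filtration of $H^0(-mK_X)$ by $\ord_E$ generates a filtration of this ring. Its
total weight $W(k)$ in degree $k$ is a polynomial for large $k$, computable from
an initial ideal. The rational number
\[
\sigma(E,m)=\lim_{k\to\infty}\frac{W(k)}{km\,h^0(-kmK_X)}
\]
is at most $S(-K_X;E)$, because the generated filtration is contained in that of
$\ord_E$. If $\sigma(E,m)>0$, record $A_X(E)/\sigma(E,m)$. Every recorded number
is at least $R(X)$. If $R(X)<1$ and $E$ is as in (K2), the two filtrations agree
for divisible $m$. So this search also eventually records $R(X)$.

Stop when some number has been recorded by both searches. That number is $R(X)$.

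If $R(X)<1$ then $X$ is not $K$-polystable. If $R(X)=1$, the first search has
found $(X_0,T_0)$ with $b=0$ and $\delta_1>1$. On $X_0$, identity \eqref{key}
with $t=1$ reads $A(v_{E,\xi})-S(v_{E,\xi})=A_{Y,B_1}(E)-S_\Psi(E)$. So $X_0$ is
$K$-polystable by (K5), and the degeneration has vanishing Futaki invariant.
Therefore $X$ is $K$-polystable if and only if $X\cong X_0$. In a sufficiently
high pluri-anticanonical embedding, the Hilbert point of $X_0$ lies in the orbit
closure of that of $X$. Hence $X\cong X_0$ if and only if
$\dim\Aut X=\dim\Aut X_0$. These are the dimensions of the spaces of global
vector fields, and they are computable.

(2) We may assume that $Z$ is affine and irreducible. Embed $\overline\QQ(Z)$ in
$\Bbbk$ and apply (1) to the generic fiber. Only finitely many elements of
$\Bbbk$ occur in the two successful certificates, in their verification, and in
the comparison of automorphism groups. Together with the inverses of the nonzero
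ones, they generate a finitely generated domain
$\mathcal A\supset\overline\QQ[Z]$. Every $\overline\QQ$-algebra homomorphism
$\mathcal A\to\CC$ turns this computation into a valid one, with the same
answers, for the corresponding fiber. By elimination we compute a dense open
subset of $Z$ in the image of $\operatorname{Spec}\mathcal A$. We then continue
on the complement by Noetherian induction.

(3) By \cite{KMM,Kol} there are explicit $m(n)$ and $d(n)$ such that
$-m(n)K_X$ is very ample of degree at most $d(n)$ for every Fano $n$-fold $X$.
So $X$ embeds in $\PP^{d(n)+n}$, where it is cut out as a scheme by forms of
degree $d(n)$ \cite{Mum}. Sufficiently long tuples of such forms are
parametrized by an affine space. Apply the procedure of (2) to this space, first
testing at each generic point whether the scheme is a smooth connected $n$-fold
with $\cO(-m(n)K)\cong\cO(1)$. The outcome of this test specializes in the same
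way.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AH} K. Altmann, J. Hausen, Polyhedral divisors and algebraic torus actions, Math. Ann. 334 (2006).
\bibitem{BBJ} R. Berman, S. Boucksom, M. Jonsson, A variational approach to the Yau--Tian--Donaldson conjecture, J. Amer. Math. Soc. 34 (2021).
\bibitem{BM} E. Bierstone, P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. 128 (1997).
\bibitem{BJ} H. Blum, M. Jonsson, Thresholds, valuations, and K-stability, Adv. Math. 365 (2020).
\bibitem{BL} H. Blum, Y. Liu, Openness of uniform K-stability in families of $\QQ$-Fano varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{BLZ} H. Blum, Y. Liu, C. Zhou, Optimal destabilization of K-unstable Fano varieties via stability thresholds, Geom. Topol. 26 (2022).
\bibitem{BC} S. Boucksom, H. Chen, Okounkov bodies of filtered linear series, Compos. Math. 147 (2011).
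\bibitem{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson, Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs, Ann. Inst. Fourier 67 (2017).
\bibitem{Cable} J. Cable, Greatest lower bounds on Ricci curvature for Fano $T$-manifolds of complexity 1, arXiv preprint (March 2018).
\bibitem{CRZ} I. Cheltsov, Y. Rubinstein, K. Zhang, Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces, Selecta Math. 25 (2019).
\bibitem{CDS} X. Chen, S. Donaldson, S. Sun, K\"ahler--Einstein metrics on Fano manifolds I--III, J. Amer. Math. Soc. 28 (2015).
\bibitem{Del} T. Delcroix, K\"ahler--Einstein metrics on group compactifications, Geom. Funct. Anal. 27 (2017).
\bibitem{FO} K. Fujita, Y. Odaka, On the K-stability of Fano varieties and anticanonical divisors, Tohoku Math. J. 70 (2018).
\bibitem{Gol} A. Golota, Delta-invariants for Fano varieties with large automorphism groups, Internat. J. Math. 31 (2020).
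\bibitem{IS} N. Ilten, H. S\"u\ss, K-stability for Fano manifolds with torus action of complexity 1, Duke Math. J. 166 (2017).
\bibitem{JRT} C. Jin, Y. Rubinstein, G. Tian, Asymptotics of discrete Okounkov bodies and thresholds, arXiv:2410.20694.
\bibitem{Kol} J. Koll\'ar, Effective base point freeness, Math. Ann. 296 (1993).
\bibitem{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, Rational connectedness and boundedness of Fano manifolds, J. Differential Geom. 36 (1992).
\bibitem{Laz} R. Lazarsfeld, Positivity in algebraic geometry II, Springer, 2004.
\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{Li11} C. Li, Greatest lower bounds on Ricci curvature for toric Fano manifolds, Adv. Math. 226 (2011).
\bibitem{Li22} C. Li, $G$-uniform stability and K\"ahler--Einstein metrics on Fano varieties, Invent. Math. 227 (2022).
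\bibitem{LWX} C. Li, X. Wang, C. Xu, Algebraicity of the metric tangent cones and equivariant K-stability, J. Amer. Math. Soc. 34 (2021).
\bibitem{LXZ} Y. Liu, C. Xu, Z. Zhuang, Finite generation for valuations computing stability thresholds and applications to K-stability, Ann. of Math. 196 (2022).
\bibitem{MW} M. Miao, L. Wang, K\"ahler--Ricci solitons on Fano threefolds with non-trivial moduli, arXiv:2309.14212.
\bibitem{Mum} D. Mumford, Varieties defined by quadratic equations, in: Questions on algebraic varieties, Cremonese, 1970.
\bibitem{Peng} J. Peng, Asymptotics of stability thresholds, arXiv:2509.16458.
\bibitem{Sz} G. Sz\'ekelyhidi, Greatest lower bounds on the Ricci curvature of Fano manifolds, Compos. Math. 147 (2011).
\bibitem{Tian} G. Tian, K-stability and K\"ahler--Einstein metrics, Comm. Pure Appl. Math. 68 (2015).
\bibitem{Vas} W. Vasconcelos, Computational methods in commutative algebra and algebraic geometry, Springer, 1998.
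\bibitem{Wang} L. Wang, A valuative criterion of K-polystability, arXiv:2406.06176.
\bibitem{Xu} C. Xu, K-stability of Fano varieties, Cambridge University Press, 2025.
\bibitem{XZ} C. Xu, Z. Zhuang, On positivity of the CM line bundle on K-moduli spaces, Ann. of Math. 192 (2020).
\bibitem{Yao} Y. Yao, Greatest lower bounds on Ricci curvature of homogeneous toric bundles, Internat. J. Math. 28 (2017).
\bibitem{ZZ} K. Zhang, C. Zhou, Delta invariants of projective bundles and projective cones of Fano type, arXiv:2003.06839.
\bibitem{Zhuang} Z. Zhuang, Optimal destabilizing centers and equivariant K-stability, Invent. Math. 226 (2021).
\end{thebibliography}

\end{document}
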